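\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Global solutions of the integrable nonlocal nonlinear Schr\"odinger equation with step-like initial data and their long-time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlocal nonlinear Schr\"odinger equation
\[
iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0,\qquad \sigma=\pm1,
\]
with initial data equal to $0$ near $-\infty$ and to $A>0$ near $+\infty$. The known asymptotic results for this problem take the existence of the solution for granted, while its exact one-soliton solution blows up. We prove that smooth global solutions exist for both signs, for explicit data of arbitrary size. For $\sigma=1$ they include an open piece of a hypersurface in the space of data, and for real solitonless data we give a necessary and sufficient condition for the solution to be global and bounded. We then find two types of long-time behavior: (i) a rarefaction-type wave, described uniformly on the whole line, with a self-similar transition at $|x|\sim\sqrt t$ and convergence rate exactly $1/\ln t$; (ii) a dispersive shock in $|x|<2At$ whose envelope does not depend on the data.
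\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{subequations}\label{ivp}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0, && x\in\R,\\
&q(x,0)=q_0(x), && x\in\R,
\end{align}
where $\sigma=1$ (focusing case) or $\sigma=-1$ (defocusing case), and
\begin{equation}\label{data}
q_0\in C^\infty(\R),\qquad q_0(x)=0\ \text{ for } x\le -N,\qquad q_0(x)=A\ \text{ for } x\ge N,
\end{equation}
\end{subequations}
with some $A,N>0$. By a solution on a time interval $I\ni0$ we mean a function with $q-q_0\in C^1(I;\mathcal S(\R))$. It is \emph{global} if $I=\R$.

The equation is a $PT$-symmetric reduction of the AKNS system \cite{AKNS}, due to Ablowitz and Musslimani \cite{AM}. Its conserved mass and energy have no sign, and solutions that are small in Sobolev norms can blow up \cite{G}. For decaying data, global existence is known under a smallness condition in $L^1$ (Zhao and Fan \cite{ZF}, Takaoka \cite{T}; see also \cite{X}) or a condition on the Fourier support \cite{CLW}. A continuation through singularities is constructed in \cite{RS6}.

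The step-like problem was introduced by Rybalko and Shepelsky \cite{RS2}. They developed its Riemann--Hilbert (RH) formalism for $\sigma=1$ and showed that, along rays, $q$ decays for $x<0$ and approaches a modulated constant for $x>0$. Their method was extended to shifted steps \cite{RS3}, to $\sigma=-1$ \cite{RS5}, to oscillating backgrounds \cite{RST}, and to curved wedges near $x=0$ \cite{RS4}. In these works the existence of the solution is a hypothesis. This is a serious point, because the exact solution found in \cite{RS2},
\begin{equation}\label{kink}
q(x,t)=\frac{A}{1-e^{-Ax-iA^2t+i\phi}},
\end{equation}
blows up at $x=0$ once in every period. To our knowledge, no global solution of the step-like problem has been known for either sign. The description of the transition between $x<0$ and $x>0$ is also posed as an open problem in \cite{RS2}.

Our results are the following.
\begin{enumerate}[(i)]
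\item The solution is global whenever the $x$-equation of the Lax pair is intertwined with its adjoint by a matrix function with nonnegative real part (Theorem \ref{th1}). This gives global solutions for explicit large data, with no assumption on the spectrum (Theorem \ref{th2}). For $\sigma=-1$, every real $q_0$ with $q_0(x)+q_0(-x)=A$ is covered.
\item For $\sigma=1$ we study \emph{solitonless} data, a class disjoint from Cases I and II of \cite{RS2}. For real data in this class, two explicit inequalities are necessary and sufficient for the solution to be global and bounded (Theorem \ref{th3}). The data with global bounded solutions contain an open piece of a real hypersurface (Proposition \ref{pr:ex}).
\item For these solutions we obtain asymptotics that are uniform in $x\in\R$, which solves the transition problem in the solitonless class (Theorem \ref{th4}).
\item If $a_2$ (see \eqref{S}) has no extra zeros, the solutions in (i) develop an oscillatory sector $|x|<2At$ with a universal envelope (Theorem \ref{th5}). No such sector occurs for the data treated in \cite{RS2}.
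\end{enumerate}
We make no claim about the data of Cases I and II of \cite{RS2}. They carry an imaginary eigenvalue, as \eqref{kink} does, and we expect their solutions to be singular.

Several ideas are borrowed. The use of positivity to solve an RH problem goes back to Zhou's vanishing lemma \cite{Zh}. The Schwarz symmetry of the jump on which that lemma relies is absent here, and the intertwiner replaces it. The asymptotic analysis uses the Deift--Zhou method \cite{DZ} and the parabolic cylinder model of Its \cite{I}, in the form adapted to the NNLS equation in \cite{RS1,RS2}. The data in Theorem \ref{th2} were suggested by the gauge equivalence between the anisotropic Landau--Lifshitz equation and the AKNS system \cite{NS,KP}. For the easy-plane Landau--Lifshitz equation, trigonometric dispersive shocks were found by Whitham theory in \cite{IKCP}. Self-similar reductions of the NNLS equation are related to Painlev\'e IV in \cite{L}.

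Section 2 deals with the inverse scattering transform and global existence. Section 3 contains the asymptotic analysis, which also yields the necessity part of (ii).

\section{Inverse scattering transform and global solvability}

\subsection{Eigenfunctions and scattering data}

\begin{proposition}\label{pr:loc}
Problem \eqref{ivp} has a unique maximal solution. If an endpoint of its interval of existence is finite, then $\|q(\cdot,t)\|_\infty$ is unbounded near that endpoint.
\end{proposition}

\begin{proof}
The function $u=q-q_0$ solves $iu_t+u_{xx}=F(u)$. Here $F$ is a cubic polynomial in $u(x)$ and $\bar u(-x)$ whose coefficients are bounded with all derivatives, and $F(0)\in C_c^\infty$. The free group is strongly continuous on $H^n\cap L^2(|x|^{2n}dx)$, $n\ge1$. On this space $F$ is locally Lipschitz, and $\|F(u)\|\le C(\|u\|_\infty)(1+\|u\|)$ by the Moser inequality. The contraction principle and Gronwall's lemma finish the proof.
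\end{proof}

We use the notation
\[
\Theta=kx+2k^2t,\qquad s=\frac{A}{2ik},\qquad f^\sharp(k)=f(\bar k)^\dagger,\qquad b^*(k)=\overline{b(-\bar k)},
\]
where $\dagger$ is Hermitian conjugation. A superscript $(j)$ denotes the $j$th column.

We recall the direct problem from \cite[Section 2]{RS2} and \cite[Section 2]{RS5}. The $x$-part of the Lax pair is
\[
\Phi_x+ik\sigma_3\Phi=U\Phi,\qquad U=\mat{0}{q(x,t)}{-\sigma\bar q(-x,t)}{0},
\]
and the $t$-part is traceless and polynomial in $k$. The Jost solutions $\Phi_j=\Psi_je^{-i\Theta\sigma_3}$ of the Lax pair have determinant $1$ and are fixed by
\[
\Psi_1\to N_-=\mat10{\sigma s}1\quad(x\to-\infty),\qquad \Psi_2\to N_+=\mat1s01\quad(x\to+\infty).
\]
They are related by
\begin{equation}\label{S}
\Phi_1=\Phi_2S(k),\qquad S=\mat{a_1}{-\sigma b^*}{b}{a_2},\qquad a_1a_2+\sigma bb^*=1,
\end{equation}
and $a_1$, $a_2$ are real on the imaginary axis. Put $r_1=b/a_1$, $r_2=\sigma b^*/a_2$, and
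\[
M=\bigl(\Psi_1^{(1)}/a_1,\ \Psi_2^{(2)}\bigr)\ \text{ in }\C^+,\qquad M=\bigl(\Psi_2^{(1)},\ \Psi_1^{(2)}/a_2\bigr)\ \text{ in }\C^-.
\]
Then $\det M=1$, and on $\R$
\begin{equation}\label{jump}
M_+=M_-J,\qquad J=\mat{1+r_1r_2}{r_2e^{-2i\Theta}}{r_1e^{2i\Theta}}{1},\qquad 1+r_1r_2=\frac1{a_1a_2}.
\end{equation}
As $k\to\infty$, we have $a_1\to1$ in $\overline{\C^+}$, $a_2\to1$ in $\overline{\C^-}$, and $M=I+O(1/k)$. Moreover,
\begin{equation}\label{rec}
q(x,t)=2i\lim_{k\to\infty}kM_{12},\qquad \sigma\bar q(-x,t)=2i\lim_{k\to\infty}kM_{21}.
\end{equation}

\begin{proposition}\label{pr:dir}
\begin{enumerate}[(i)]
\item The matrices $\Phi_1N_-^{-1}$ and $\Phi_2N_+^{-1}$ are entire in $k$. In particular, $\Psi_1^{(2)}$ and $\Psi_2^{(1)}$ are entire, and
\begin{equation}\label{res}
\operatorname*{Res}_{k=0}\Psi_2^{(2)}=\frac{A}{2i}\Psi_2^{(1)}(x,t,0).
\end{equation}
\item The functions $a_2$, $b-\sigma sa_2$ and $a_1+s(b+b^*)-\sigma s^2a_2$ are entire. In particular, $k^2a_1\to\sigma A^2a_2(0)/4$ as $k\to0$.
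\item For $|k|\ge1$ and every $n$, $a_j=O(e^{C|\Im k|})$ and $b=O(|k|^{-n}e^{C|\Im k|})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal T(x,t,k)$ be the solution of the Lax pair with $\mathcal T(0,0,k)=I$. It is entire in $k$, $\det\mathcal T=1$, and $\Phi_j=\mathcal T\,\Phi_j(0,0,k)$. For $t=0$ and $x\ge N$ we have $\Phi_2N_+^{-1}=N_+e^{-ikx\sigma_3}N_+^{-1}$, which is entire. This and the same argument for $\Phi_1$ give (i). The functions in (ii) are entries of the entire matrix $N_+SN_-^{-1}$.

At $t=0$ the $x$-equation has WKB solutions with an error $O(k^{-n})$ supported in $[-N,N]$. For $\pm x\ge N$ they equal $N_\pm e^{-ikx\sigma_3}$ times a constant diagonal matrix. This gives (iii).
\end{proof}

\subsection{The Riemann--Hilbert problem in integral form}

Choose $L$ so large that $|a_1|\ge\frac12$ in $\overline{\C^+}\cap\{|k|\ge L/2\}$ and $|a_2|\ge\frac12$ in $\overline{\C^-}\cap\{|k|\ge L/2\}$. Let
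\[
\Gamma_\pm=\Bigl\{k:\ \Im k=\pm L^2\big/\sqrt{L^2+(\Re k)^2}\Bigr\},
\]
oriented from left to right. These curves lie in $|k|\ge L$, and between them $|e^{\pm4ik^2t}|\le e^{8L^2|t|}$.

Put $p=\Psi_2^{(1)}$ and $n=\Psi_2^{(2)}$. By \eqref{S},
\[
M^{(1)}=p+r_1e^{2i\Theta}n\ \text{ in }\C^+,\qquad M^{(2)}=n-r_2e^{-2i\Theta}p\ \text{ in }\C^-.
\]
Cauchy's formula and \eqref{res} now give
\begin{equation}\label{sys}
p=e_1+K_1n,\qquad n=e_2+K_2p,
\end{equation}
where $e_1,e_2$ is the standard basis and
\[
(K_1n)(k)=\frac1{2\pi i}\int_{\Gamma_+}\frac{(r_1e^{2i\Theta}n)(\zeta)}{\zeta-k}\,d\zeta,\qquad
(K_2p)(k)=\frac{Ap(0)}{2ik}+\frac1{2\pi i}\int_{\Gamma_-}\frac{(r_2e^{-2i\Theta}p)(\zeta)}{\zeta-k}\,d\zeta .
\]
We regard $K_1$ as an operator $C_b(\Gamma_+)\to C_b(\overline{\C^-})$ and $K_2$ as an operator in the opposite direction. Both are defined by $q_0$ alone, for all $x\ge0$ and $t\in\R$.

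\begin{proposition}\label{pr:cont}
Suppose that for all $x\ge0$ and $t\in\R$ the scalar system $p=K_1n$, $n=K_2p$ has only the zero solution. Then the solution of \eqref{ivp} is global.
\end{proposition}

\begin{proof}
In both integrals $|\zeta-k|\ge|\Im\zeta|\ge c/|\zeta|$, and $r_j$ decays faster than any power. So the $K_j$ are compact by the Arzel\`a--Ascoli theorem, and they are norm continuous in $(x,t)$. For $|t|\le T$, the norm of $K_2$ is bounded, and $\|K_1\|\to0$ uniformly as $x\to+\infty$ by dominated convergence. By the Fredholm alternative, $(I-K_2K_1)^{-1}$ exists and is uniformly bounded for $x\ge0$, $|t|\le T$.

Hence $p$ and $n$ are uniformly bounded at all times $|t|\le T$ at which $q$ exists. By \eqref{rec},
\[
q(x,t)=Ap_1(0)-\frac1\pi\int_{\Gamma_-}r_2e^{-2i\Theta}p_1\,d\zeta,\qquad
\sigma\bar q(-x,t)=-\frac1\pi\int_{\Gamma_+}r_1e^{2i\Theta}n_2\,d\zeta .
\]
So $q$ is bounded on bounded time intervals, and Proposition \ref{pr:loc} applies.
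\end{proof}

\subsection{A criterion for global existence}

\begin{theorem}\label{th1}
Let $\sigma=\pm1$ and $U_0=U|_{t=0}$. Suppose that there is a $2\times2$ matrix function $\Omega(x,k)$ with the following properties.
\begin{enumerate}[(a)]
\item For each $k\in\C^+$, $\Omega(\cdot,k)$ is bounded on $\R$ and
\begin{equation}\label{int}
\Omega_x=-ik[\sigma_3,\Omega]+U_0\Omega+\Omega U_0^\dagger .
\end{equation}
\item For some constant Hermitian matrix $R\ge0$, the function $\Omega(0,k)-iR/k$ is holomorphic in $\C^+$ and continuous in $\overline{\C^+}$. Moreover, $\Omega(0,k)+\Omega(0,k)^\dagger\ge0$ for $k\in\R\setminus\{0\}$.
\item $\Omega(0,k)=\lambda(k)(I+o(1))$ as $k\to\infty$ in $\overline{\C^+}$, where $\lambda(k)=1$ or $\lambda(k)=-ik$.
\end{enumerate}
Then the solution of \eqref{ivp} is global.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $k\in\C^+$, $|k|\ge L$. At $t=0$ the matrices $M$ and $M^\sharp$ are bounded in $x$, and
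\[
M_x=-ik[\sigma_3,M]+U_0M,\qquad M^\sharp_x=-ik[\sigma_3,M^\sharp]+M^\sharp U_0^\dagger .
\]
So $H=M^{-1}\Omega(M^\sharp)^{-1}$ is a bounded solution of $H_x=-ik[\sigma_3,H]$. It is therefore diagonal and independent of $x$:
\begin{equation}\label{H}
\Omega(x,k)=M(x,0,k)H(k)M^\sharp(x,0,k),\qquad H=\lambda(k)(I+o(1)).
\end{equation}
At $x=0$ this extends by continuity to large real $k$.

\emph{Step 2.} Fix $x\ge0$ and $t\in\R$, and let $p=K_1n$, $n=K_2p$ be scalar functions. The Cauchy integrals define $p$ below $\Gamma_+$, and $n$ above $\Gamma_-$ except at $0$. Since $r_1$ is holomorphic on and above $\Gamma_+$, the Plemelj formula continues $p$ to an entire function, for which $p+r_1e^{2i\Theta}n$ equals the Cauchy integral above $\Gamma_+$. In the same way $n$ continues to $\C\setminus\{0\}$, and $n-sp$ is entire. By Proposition \ref{pr:dir}(i), the row vector
\[
\psi(k)=\bigl(pe^{-i\Theta},\,ne^{i\Theta}\bigr)\,\Phi_2(0,0,k)^{-1}
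\]
is entire.

Put $f=\psi(k)M(0,0,k)e^{i\Theta\sigma_3}$. Then
\[
f=(p+r_1e^{2i\Theta}n,\ n)\ \text{ in }\C^+,\qquad f=(p,\ n-r_2e^{-2i\Theta}p)\ \text{ in }\C^-.
\]
The densities of the two Cauchy integrals decay faster than any power. So do their derivatives, by Cauchy's estimate in discs of radius $c/|\zeta|$. Hence $f=f_1/k+O(k^{-2})$ uniformly in both closed half-planes, with the same row vector $f_1$.

\emph{Step 3.} Consider the scalar function
\[
F(k)=\psi(k)\,\Omega(0,k)\,\psi^\sharp(k),\qquad k\in\C^+ .
\]
Since $H$ is diagonal, $F=fHf^\sharp$ for large $k$, and so $F=O(1/k)$. Let $c=\psi(0)R\psi(0)^\dagger\ge0$. By (b), $F-ic/k$ is holomorphic in $\C^+$, is continuous in the closure, and has nonnegative real part on $\R$. The minimum principle gives $\Re F\ge0$ in $\C^+$.

Harnack's inequality now yields $\kappa\Re F(i\kappa)\ge\Re F(i)$ for $\kappa\ge1$. On the other hand,
\[
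\kappa F(i\kappa)=\frac{\lambda(i\kappa)}{\kappa}\bigl(-|f_1|^2+o(1)\bigr),\qquad\kappa\to+\infty,
\]
and the limit is $0$ or $-|f_1|^2$. Thus $\Re F(i)=0$, and so $F\equiv0$.

For large real $k$ we have $f_+=f_-J$ with $J\to I$, whence $F=\lambda|f_-|^2(1+o(1))$. So $\psi$ vanishes on a half-line, and $p=n=0$. It remains to apply Proposition \ref{pr:cont}.
\end{proof}

\subsection{Explicit data with global solutions}

\begin{theorem}\label{th2}
Let $\sigma=\pm1$. Suppose that there is a real function $c(x)$ such that
\begin{equation}\label{back}
\frac{d}{dx}\bigl(q_0(x)-\sigma q_0(-x)\bigr)=-2ic(x)\bigl(q_0(x)+\sigma q_0(-x)\bigr),\qquad c'(x)=\sigma\Im\bigl(q_0(x)\bar q_0(-x)\bigr).
\end{equation}
Then the solution of \eqref{ivp} is global, and $|q(x,t)-\sigma q(-x,t)|\le A$ for all $x$ and $t$. Condition \eqref{back} holds in particular for the following data.
\begin{enumerate}[(i)]
\item $\sigma=-1$, and $q_0$ is real with $q_0(x)+q_0(-x)=A$.
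\item $\sigma=1$, and
\[
q_0=\tfrac12e^{i\phi}\bigl((A+g)\sin\theta+i\theta'\bigr),\qquad \phi(x)=\int_x^\infty g\cos\theta\,dx',
\]
where $\theta$ and $g$ are arbitrary smooth odd real functions with $\theta=\pi/2$ and $g=A$ for $x\ge N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u=q_0(x)-\sigma q_0(-x)$ and $v=q_0(x)+\sigma q_0(-x)$. By \eqref{back}, $c=0$ for $|x|\ge N$. Put
\[
\Omega=-i\bigl(kI+C(x)\bigr),\qquad C=\mat{c}{u/(2i)}{-\bar u/(2i)}{-c}=C^\dagger .
\]
Equation \eqref{int} reduces to $U_0+U_0^\dagger=i[\sigma_3,C]$, which holds by the choice of $u$, and to $C'=U_0C+CU_0^\dagger$, which is \eqref{back}. Conditions (b) and (c) hold with $R=0$ and $\lambda=-ik$, because $\Omega+\Omega^\dagger=0$ on $\R$. So the solution is global.

In case (i), take $c=0$. In case (ii), $\phi$ is even, so that $u=Ae^{i\phi}\sin\theta$ and $v=e^{i\phi}(g\sin\theta+i\theta')$. Then \eqref{back} holds with $c=\frac A2\cos\theta$.

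For the last claim we compute $H$. At $t=0$, for large nonreal $k$, we have $M\to N_+$ as $x\to+\infty$. So \eqref{H} gives
\begin{equation}\label{HB}
iH=k\diag(1+s^2,\,1).
\end{equation}
The function $iMHM^\sharp=i\mathcal T\Omega(0,k)\mathcal T^\sharp$, taken at any $(x,t)$, is entire, Hermitian on $\R$, and equal to $kI+O(1)$ in $\C^+$. It therefore equals $kI+C(x,t)$ with $C(x,t)$ Hermitian. Its determinant is $k^2-A^2/4$, so the eigenvalues of $C(x,t)$ are $\pm A/2$. By \eqref{rec}, $2iC_{12}=q(x,t)-\sigma q(-x,t)$, and the bound follows.
\end{proof}

Two more consequences of \eqref{H} and \eqref{HB} will be needed. As $x\to-\infty$, $M$ tends to $N_-\diag(1/a_1,a_1)$ in $\C^+$ and to $N_-\diag(a_2,1/a_2)$ in $\C^-$, and we can compare the $(11)$ entries in \eqref{H}. Also, $iJH$ is Hermitian on $\R$. These two facts give
\begin{equation}\label{symB}
a_1=\Bigl(1-\frac{A^2}{4k^2}\Bigr)a_2^\sharp,\qquad \Bigl(1-\frac{A^2}{4k^2}\Bigr)r_1=\bar r_2\quad\text{on }\R .
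\end{equation}
Thus these data have spectral singularities at $k=\pm A/2$.

\subsection{Solitonless data}

In this subsection $\sigma=1$. By Proposition \ref{pr:dir}(ii),
\[
\kappa^2a_1(i\kappa)a_2(-i\kappa)\to-A^2a_2(0)^2/4\qquad\text{as }\kappa\to+0,
\]
while $a_1(i\kappa)a_2(-i\kappa)\to1$ as $\kappa\to+\infty$. So imaginary eigenvalues can be absent only if $a_2(0)=0$. In that case $b$, $ka_1$ and $a_2/k$ are entire.

We call $q_0$ \emph{solitonless} if $a_2(0)=0$, $ka_1(k)\neq0$ in $\overline{\C^+}$, and $a_2(k)/k\ne0$ in $\overline{\C^-}$. Then $a_1(i\kappa)$ and $a_2(-i\kappa)$ are positive for $\kappa>0$. Hence
\[
a_1(k)\sim\frac{i\alpha}{k},\qquad a_2(k)\sim i\beta k\qquad(k\to0),\qquad\text{with }\alpha,\beta>0 .
\]
Write $b_0=b(0)$. Proposition \ref{pr:dir}(ii) and \eqref{S} give
\begin{equation}\label{ab}
\alpha+\tfrac14A^2\beta=A\Re b_0,\qquad \alpha\beta=|b_0|^2-1 .
\end{equation}

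The behavior of the solution is governed by the number
\begin{equation}\label{rho}
\varrho=\frac A2\sqrt{\frac\beta\alpha}=\frac A2\lim_{k\to0}\Bigl|\frac{a_2(k)}{k^2a_1(k)}\Bigr|^{1/2}
\end{equation}
and by the continuous branch $\Delta(k)$ of $\arg(1+r_1r_2)$ on $\R$ with $\Delta(-\infty)=0$. We also use the condition
\begin{equation}\label{E}
E(k):=2+2|a_1(k)a_2(k)|-|b(k)|^2-|b(-k)|^2\ge0,\qquad k\in\R .
\end{equation}
If $q_0$ is real, then $b^*=b$ and $a_1a_2=1-b^2$, so \eqref{E} holds automatically. In that case \eqref{ab} also gives $(\alpha/A-A\beta/4)^2=1$, so that $\varrho\ne1$.

Let $h=(a_2^\sharp/a_1)^{1/2}$ in $\overline{\C^+}$, with $h(\infty)=1$. The function $h/k$ is holomorphic and zero-free in $\overline{\C^+}$, and $h>0$ on the positive imaginary axis. Consequently
\begin{equation}\label{h}
h\sim-ik\sqrt{\beta/\alpha}\quad(k\to0),\qquad h(-k)=\overline{h(k)},\quad \arg h(k)=\tfrac12\Delta(k)\quad(k<0).
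\end{equation}
In particular, $\Delta(0)=\pi$.

\begin{proposition}\label{pr:suff}
Let $q_0$ be solitonless and satisfy \eqref{E}. If $\varrho\le1$ and $|\Delta(k)|\le\pi$ for $k<0$, then the solution is global.
\end{proposition}

\begin{proof}
Take $\Omega=Mh^{-\sigma_3}M^\sharp$ at $t=0$. Conditions (a) and (c) of Theorem \ref{th1} hold with $\lambda=1$. To check (b), put $x=0$ and
\[
B_+=\bigl(\Psi_1^{(1)},\Psi_2^{(2)}\bigr),\qquad B_-=\frac1{a_2}\bigl(\Psi_2^{(1)},\Psi_1^{(2)}\bigr),\qquad G=\mat1{b^*}b1 .
\]
Then $\Omega=hB_+B_-^\sharp$ is holomorphic in $\overline{\C^+}$, except for at most a simple pole at $0$. By \eqref{S}, $B_+=B_-G$, so $\Omega=B_-(hG)B_-^\dagger$ on $\R$.

The Hermitian part of $hG$ has trace $2\Re h$, which is nonnegative by \eqref{h}. Since $h^2bb^*=h^2-|h|^2|a_1a_2|$ on $\R$, its determinant equals
\[
(\Re h)^2-\tfrac14\bigl|hb^*+\overline{hb}\bigr|^2=\tfrac14|h|^2E\ge0 .
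\]
Thus $\Omega+\Omega^\dagger\ge0$ on $\R\setminus\{0\}$.

It remains to find the residue. Let $p=\Psi_2^{(1)}(0,0,0)$. By \eqref{S} and \eqref{res}, $\Psi_1^{(2)}(0,0,0)=-\gamma p$ with $\gamma=\bar b_0-A\beta/2$. So $B_-\sim p\,(1,-\gamma)/(i\beta k)$ as $k\to0$. From \eqref{ab} we get $|\gamma|=1$ and
\[
(1,-\gamma)\,G(0)\,(1,-\gamma)^\dagger=2-2|b_0|^2+A\beta\Re b_0=-\alpha\beta(1-\varrho^2).
\]
Therefore $R=\sqrt{\alpha/\beta}\,(1-\varrho^2)\,pp^\dagger\ge0$.
\end{proof}

The next result shows that these hypotheses hold on a set of codimension one. The model is a step preceded by a well of unit area.

\begin{proposition}\label{pr:ex}
Let $w\ge0$ be smooth, with support in $(-1,0)$ and $\int w=1$. Let $\upsilon$ be smooth and nondecreasing, with $\upsilon=0$ for $x\le1$ and $\upsilon=1$ for $x\ge2$. For all small $A>0$, the function $q_0=A\upsilon-w$ is solitonless, satisfies \eqref{E}, and
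\begin{equation}\label{strict}
\varrho<1,\qquad |\Delta(k)|<\pi\ \text{ for }k<0,\qquad\Delta'(0)\ne0 .
\end{equation}
For fixed $N\ge2$, the equation $a_2(0)=0$ defines a real hypersurface in a $C^1$-neighborhood of $q_0$ among the complex data \eqref{data}. All data on it have the same properties.
\end{proposition}

The scaling $q\mapsto\lambda q(\lambda x,\lambda^2t)$, $\lambda>0$, then gives such data for every $A>0$.

\begin{proof}
Put $f=\int we^{2ikx}dx$, $g=\int\upsilon'e^{2ikx}dx$ and $l=\int|x|w\,dx$. Since $q_0(x)q_0(-x)\equiv0$, the scattering matrix is a product of triangular matrices:
\[
S=\mat1{-sg}01\mat10f1\mat1{-f}01\mat10{sg}1 .
\]
Thus
\[
a_2=1-f^2,\qquad b=f+sg(1-f^2),\qquad a_1=\bigl(1-sg(1+f)\bigr)\bigl(1+sg(1-f)\bigr).
\]
We have $|f|<1$ in $\overline{\C^-}\setminus\{0\}$ and $f=1-2ilk+O(k^2)$. So $a_2$ is as required, with $\beta=4l$.

In $\overline{\C^+}$ we have $|sg(1-f)|\le A$. Also $k(1-sg(1+f))=k+iA\int e^{2ikx}d\mu(x)$, where $\mu$ is a probability measure on $[0,2]$. A zero of this function in $\overline{\C^+}$ would satisfy $|k|\le A$, but there its imaginary part is positive when $A<\pi/8$. So $q_0$ is solitonless, $\alpha=A(1+Al)$, and $\varrho^2=Al/(1+Al)<1$.

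As $A\to0$, $b\to f$ in $C^1(\R)$. Hence, for some $k_*>0$ and all small $A$, we have $\Im b'(0)<0$, $\Im b\ne0$ for $0<|k|\le k_*$, and $|b|<1$ for $|k|\ge k_*$. So $1-b^2\notin(-\infty,0]$ for $k\ne0$, and \eqref{strict} follows. For real data
\[
E=\frac{4|a_1a_2|\,(1+\cos\Delta)}{1+|a_1a_2|+|b|^2},
\]
so $E>0$ for $k\ne0$ and $E''(0)>0$.

The functional $a_2(0)$ is real-valued and smooth. It equals $1-\lambda^2$ on the data $A\upsilon-\lambda w$, so its differential at $q_0$ is nonzero. On its zero set, the entire functions $ka_1$, $a_2/k$ and $b$ depend continuously on the data, uniformly on compact sets. Their large-$k$ behavior in the respective closed half-planes (on $\R$ for $b$) is uniform on $C^1$-bounded sets. For all solitonless data, $\Delta(0)=\pi$, $E$ is even, and $E(0)=0$ by \eqref{ab}. The strict inequalities above therefore persist.
\end{proof}

\section{The long-time asymptotics}

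We treat two settings together. In both, $\xi=x/(4t)$ and $t\to+\infty$.
\begin{description}
\item[(A)] $\sigma=1$, $q_0$ is solitonless, and $\xi\ge-1$. Here we put $\Sigma=\R$.
\item[(B)] $q_0$ satisfies \eqref{back}, $a_2$ has no zeros in $\overline{\C^-}$ except possibly a simple zero at $0$, and $\xi$ lies in a compact subset of $(0,\infty)\setminus\{A/2\}$. Here $\Sigma$ is the real line with small indentations passing above $\pm A/2$.
\end{description}

\subsection{Jump factorizations}

Put
\[
\rho_1=r_1/k,\qquad \rho_2=kr_2,\qquad \tau=1+\rho_1\rho_2=1/(a_1a_2).
\]
By Proposition \ref{pr:dir} and \eqref{symB}, $\rho_1$ is holomorphic on and above $\Sigma$, and $\rho_2$ is holomorphic on and below $\Sigma$, the point $k=0$ included. The matrix $M\diag(1,k)$ is bounded near $0$. Its jump on $\Sigma$ is \eqref{jump} with $\rho_j$ in place of $r_j$.

Let $m(x,t,k)$ denote the solution of the \emph{regular} RH problem with this jump and with $m\to I$ at infinity. It will be constructed below for large $t$, whether or not $q$ exists at time $t$.

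Let $\ln\tau$ be the continuous branch on $\Sigma$, to the left of $-\xi$, that vanishes at $-\infty$. As in \cite{RS2}, define
\[
\nu=-\frac{\ln\tau(-\xi)}{2\pi},\qquad
\delta(\xi,k)=\exp\Bigl\{\frac1{2\pi i}\int_{-\infty}^{-\xi}\frac{\ln\tau(\zeta)}{\zeta-k}\,d\zeta\Bigr\}=(k+\xi)^{i\nu}e^{\chi(\xi,k)},
\]
where the integral is taken along $\Sigma$ and $\chi(\xi,k)=-\frac1{2\pi i}\int_{-\infty}^{-\xi}\ln(k-\zeta)\,d\ln\tau(\zeta)$. In setting (A), $\Im\nu=-\Delta(-\xi)/(2\pi)$. Throughout, we consider only those $\xi$ for which $|\Im\nu|\le\frac34$.

Further, put
\begin{gather*}
z=\sqrt{8t}\,(k+\xi),\qquad y=\sqrt{8t}\,\xi=\frac{x}{\sqrt{2t}},\qquad d=(8t)^{-i\nu/2}e^{2it\xi^2+\chi(\xi,-\xi)},\\
\mu_1=\frac{e^{3\pi i/4+\pi\nu/2}}{\sqrt{2\pi}}\,\Gamma(1-i\nu)\rho_1(-\xi),\qquad
\mu_2=\frac{e^{\pi i/4+\pi\nu/2}}{\sqrt{2\pi}}\,\Gamma(1+i\nu)\rho_2(-\xi).
\end{gather*}
Then $\mu_1\mu_2=\nu$ and $|d|^2\asymp t^{\Im\nu}$. For $\xi>0$, let $\eta=\chi(\xi,0)-\chi(\xi,-\xi)$ and
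\begin{equation}\label{QZ}
Q(\xi)=A\delta^2(\xi,0),\qquad Z_0=\frac{iQ}{2d^2y}=\frac{iA}{2}e^{2\eta}y^{2i\nu-1}e^{-iy^2/2},\qquad Z=\mu_1Z_0 .
\end{equation}
The function $\eta$ is bounded and tends to $0$ as $\xi\to+0$. Thus
\begin{equation}\label{modZ}
|Z|=\varrho(\xi)\,y^{-1-2\Im\nu},\qquad \varrho(\xi):=\tfrac A2|\mu_1e^{2\eta}| .
\end{equation}
The identity $|\Gamma(\frac12+ia)|^2=\pi/\cosh\pi a$ for real $a$ gives
\begin{equation}\label{mu}
|\mu_1|^2=|\rho_1(-\xi)/\rho_2(-\xi)|\qquad\text{if }\Im\nu=-\tfrac12 .
\end{equation}
In setting (A) this applies at $\xi=0$, where $|\rho_1/\rho_2|=\beta/\alpha$. Hence $\varrho(0)$ is the number $\varrho$ of \eqref{rho}.

The two triangular factorizations of the jump are encoded by $L_0=I$ and
\[
L_1=\mat10{\rho_1}1,\quad L_{-1}=\mat1{-\rho_2}01,\quad
L_2=L_1\mat1{-\rho_2/\tau}01,\quad L_{-2}=L_{-1}\mat10{\rho_1/\tau}1 .
\]
The jump condition for $m$ says that $Y=m_\pm e^{-i\Theta\sigma_3}L_{\pm1}^{-1}$ has no jump. On $\Sigma$ we have $Y=(m_-^{(1)},m_+^{(2)})e^{-i\Theta\sigma_3}$. Note also that $L_2=L_{-2}\tau^{\sigma_3}$.

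\subsection{RH problem deformations}

Let $S_0$, $S_{\pm1}$, $S_{\pm2}$ be the sectors $|\arg z|<\frac\pi4$, $\frac\pi4<\pm\arg z<\frac{3\pi}4$ and $\frac{3\pi}4<\pm\arg z<\pi$. In setting (B), $S_2$ and $S_{-2}$ are separated by $\Sigma$. Let $L_j^0=L_j|_{k=-\xi}$ and $\mathsf e_0=z^{i\nu}e^{-iz^2/4}$.

We use the parabolic cylinder model \cite{I}, \cite[Appendix A]{RS1} in the following form. The system
\begin{equation}\label{P}
P'=\mat{-iz/2}{i\mu_2}{-i\mu_1}{iz/2}P
\end{equation}
has an entire solution with $\det P=1$ and
\begin{equation}\label{P2}
P_{21}=\mu_1e^{\pi\nu/4+\pi i/4}D_{i\nu-1}(e^{\pi i/4}z),\qquad P_{22}=e^{\pi\nu/4}D_{-i\nu}(e^{-\pi i/4}z),
\end{equation}
such that, as $z\to\infty$ in each closed sector $S_j$,
\begin{equation}\label{Pas}
PL_j^0\,\mathsf e_0^{-\sigma_3}=I+\frac1z\mat0{\mu_2}{\mu_1}0+\mat{O(z^{-2})}{O(z^{-3})}{O(z^{-3})}{O(z^{-2})} .
\end{equation}
These formulas follow from the asymptotic and connection formulas for $D_a$ \cite[Sections 12.2, 12.9]{DLMF}, which are analytic in $a$. They therefore hold, locally uniformly in the parameters, for $|\Im\nu|<1$.

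\begin{proposition}\label{pr:red}
Put $\varepsilon=t^{-1/2}\ln t/(2+\xi)$ and fix $y_0>0$. The following hold uniformly in $\xi$ for all large $t$.
\begin{enumerate}[(i)]
\item For $y\ge2$ there is a continuous function, defined by $q_0$ alone, of the form
\[
\mathcal N(x,t)=1+O(y^{-1}+\varepsilon)+Z_0\bigl(\mu_1+O(y^{-1}+\varepsilon)\bigr),
\]
where the $O$-terms are continuous too. If $q$ exists at time $t$, then $\mathcal N\ne0$ and
\[
\mathcal N\,q(x,t)=Q\bigl(1+O(y^{-1}+\varepsilon)\bigr)-2id^2y^{-1}\bigl(\mu_2+O(y^{-1}+\varepsilon)\bigr).
\]
\item Let $|y|\le y_0$ and $u=P(y)(iA/2,1)^T$. If $q$ exists at time $t$, then
\[
(u_2+O(\varepsilon))\,q(x,t)=-2id^2(u_1+O(\varepsilon)).
\]
\item If $q$ exists at time $t$, then
\[
\sigma\bar q(-x,t)=-2i\xi R_1-q(x,t)R_1^2+O\Bigl(\frac{\varepsilon}{t|d|^2}\Bigr),\qquad R_1=\frac{\mu_1+O(\varepsilon)}{d^2\sqrt{8t}} .
\]
\end{enumerate}
\end{proposition}

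\begin{proof}
\emph{Step 1: construction of $m$.} Take $z_0=1$ for (i) and $z_0=y_0+1$ for (ii). Write $\delta e^{-i\Theta}=d\,\mathsf e$, so that $\mathsf e=\mathsf e_0e^{\chi(\xi,k)-\chi(\xi,-\xi)}$. Set
\[
X=\begin{cases}d^{-\sigma_3}YL_j\mathsf e^{-\sigma_3},& z\in S_j,\ |z|>z_0,\\ d^{-\sigma_3}Y,&|z|<z_0,\end{cases}
\qquad
X^0=\begin{cases}PL_j^0\mathsf e_0^{-\sigma_3},& z\in S_j,\ |z|>z_0,\\ P,&|z|<z_0.\end{cases}
\]
The RH problem for $m$ is equivalent to an RH problem for $X$ with $X\to I$. There is no jump on $\Sigma$, because $\delta_+=\delta_-\tau$. The jumps are $L_j\mathsf e^{-\sigma_3}$ on the circle and $\mathsf e^{\sigma_3}L_j^{-1}L_{j\pm1}\mathsf e^{-\sigma_3}$ on the four rays outside it. They do not contain $d$, so the power $t^{\Im\nu}$ does not enter the estimates.

On the rays, $\rho_1$, $\rho_2$, $\rho_1/\tau=a_2b/k$ and $\rho_2/\tau=\sigma ka_1b^*$ and their derivatives are $O((1+|k|)^{-n}e^{C|\Im k|})$, and they are multiplied by factors of size $|z|^{O(1)}e^{-|z|^2/2}$. Next, $\partial_k\chi$ is the Cauchy integral of the rapidly decaying function $\tau'/\tau$ over the part of $\Sigma$ to the left of $-\xi$. Hence, on the contour,
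\[
|\chi(\xi,k)-\chi(\xi,-\xi)|\le\frac{C|k+\xi|}{2+\xi}\ln\Bigl(2+\frac1{|k+\xi|}\Bigr)\le C\varepsilon|z| .
\]
So the jumps of $X$ and $X^0$ differ by $O(\varepsilon e^{-|z|})$.

The matrix $X^0$ is uniformly bounded by \eqref{Pas}. The small-norm theorem therefore gives a solution $X=\mathcal EX^0$, continuous in $(x,t)$, with
\[
\mathcal E=I+\frac{O(\varepsilon)}z+\frac{O(\varepsilon)}{z^2}+O(z^{-3})\quad(z\to i\infty),\qquad
\mathcal E(y)=I+O\Bigl(\frac\varepsilon{1+|y|}\Bigr)
\]
for the values of $y$ in (i) and (ii). Undoing the transformations gives $m$.

\emph{Step 2: recovery of $q$.} Suppose that $q$ exists at time $t$. The matrix $D=M\diag(1,k)m^{-1}$ is entire and has determinant $k$. By its behavior at infinity and \eqref{rec},
\[
D=\mat1{D_{12}}{D_{21}}{k+D_{12}D_{21}},\qquad D_{12}=\frac{q(x,t)}{2i},
\]
with $D_{21}$ independent of $k$. Since $\Psi_2^{(1)}=Dm_-^{(1)}$ and $k\Psi_2^{(2)}=Dm_+^{(2)}$, condition \eqref{res} reads
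\[
D(0)v=0,\qquad v:=Y|_{k=0}\,(iA/2,1)^T\ne0 .
\]
Hence $v_2\ne0$ and $v_2\,q=-2iv_1$.

The point $k=0$ corresponds to $z=y$. In case (ii), $v=d^{\sigma_3}\mathcal E(y)u$, which gives the claim. In case (i),
\[
\delta(\xi,0)\,v=d^{\sigma_3}X(y)d^{-\sigma_3}(iQ/2,1)^T,
\]
and the claim follows from \eqref{Pas} with $\mathcal N=\delta(\xi,0)v_2$.

For (iii), let $k\to i\infty$ and write
\[
\frac{m_{21}}{m_{11}}=\frac{X_{21}}{d^2X_{11}}=\frac{R_1}{k}+\frac{R_2}{k^2}+\dots
\]
By \eqref{Pas} and the expansion of $\mathcal E$, the coefficient $R_1$ is as stated, and $R_2=-\xi R_1+O(\varepsilon t^{-1}|d|^{-2})$. Finally,
\[
\frac{M_{21}}{M_{11}}=D_{21}+\frac{k\,m_{21}}{m_{11}+D_{12}m_{21}},
\]
so $\lim kM_{21}=R_2-D_{12}R_1^2$. Now use \eqref{rec}.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{th3}
Let $\sigma=1$ and let $q_0$ be solitonless. Assume that $q_0$ is real or, more generally, that \eqref{E} holds and $\varrho\neq1$. Then the solution of \eqref{ivp} exists for all $t\ge0$ and is bounded on $\R\times[0,\infty)$ if and only if
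\begin{equation}\label{crit}
\varrho<1\qquad\text{and}\qquad|\Delta(k)|\le\pi\ \text{ for all }k<0 .
\end{equation}
Moreover, for any solitonless $q_0$, if $\varrho>1$ or if $\Delta(k)>\pi$ for some $k<0$, then the solution blows up at a finite positive time.
\end{theorem}

\begin{theorem}\label{th4}
Let $\sigma=1$. Let $q_0$ be solitonless and satisfy \eqref{E}, $\varrho<1$, and $|\Delta(k)|<\pi$ for $k<0$. Then the solution is global, and the following hold as $t\to+\infty$.
\begin{enumerate}[(i)]
\item There is $c>0$ such that, uniformly in $x>0$, we have $|Z|\le1-c$ and
\begin{equation}\label{main}
q(x,t)=\frac{Q(\xi)}{1+Z}+O(t^{-c}),\qquad \sigma\bar q(-x,t)=-\frac{4\xi^2Z}{Q(\xi)(1+Z)}+O(t^{-c}),
\end{equation}
where $Q$ and $Z$ are given by \eqref{QZ}.
\item Uniformly for bounded $y=x/\sqrt{2t}\in\R$,
\[
q(x,t)=\frac{c_0\,e^{iy^2/2}}{(8t)^{1/2+i\nu_0}}\left(2\,\frac{W'(y)+\varkappa\overline{W'(y)}}{W(y)+\varkappa\overline{W(y)}}-iy\right)+O\Bigl(\frac{\ln t}t\Bigr).
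\]
Here
\[
\nu_0=\frac{\ln(\alpha\beta)}{2\pi},\qquad W(y)=e^{\pi\nu_0/4-\pi i/8}D_{-1/2-i\nu_0}(e^{-\pi i/4}y),
\]
and $c_0=e^{2\chi(0,0)}/\mu_1$, $\varkappa=iA\mu_1/2$, with $\mu_1$ taken at $\xi=0$. We have $|\varkappa|=\varrho$, and the denominator has no real zeros.
\item Extend $Q$ by $0$ to $\xi\le0$. Then $\sup_x|q(x,t)-Q(x/4t)|\to0$. If $\Delta'(0)\ne0$, then
\[
\sup_{x\in\R}\Bigl|q(x,t)-Q\Bigl(\frac x{4t}\Bigr)\Bigr|\asymp\frac1{\ln t}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th5}
In setting (B), for either sign $\sigma$, formulas \eqref{main} hold with error $O(t^{-1/2}\ln t)$. For $\xi>A/2$ we have $|Q|=A$ and $Z=O(t^{-1/2})$. For $0<\xi<A/2$,
\[
|Q(\xi)|=2\xi,\qquad Z=\sqrt{\frac{A-2\xi}{A+2\xi}}\;\exp\bigl\{-4it\xi^2+i\Re\nu\,\ln t+i\varphi(\xi)\bigr\},
\]
with a real function $\varphi$ determined by \eqref{QZ}.
\end{theorem}

\begin{remark}
Theorems \ref{th3} and \ref{th4} apply to all data on the hypersurface of Proposition \ref{pr:ex}. In Theorem \ref{th4}, $|Q(\xi)|\asymp\xi$ as $\xi\to+0$, so the limit profile is continuous, like a rarefaction wave. The rate $1/\ln t$ is attained at $|x|\asymp t/\ln t$ and cannot be seen along rays.
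\end{remark}

\begin{remark}
In Theorem \ref{th5} the oscillations have order one on both sides of $x=0$. For $0<x<2At$ the modulus of the leading term oscillates between $2\xi/(1+|Z|)$ and $2\xi/(1-|Z|)$, whatever the initial data. The edges $\xi=0$ and $\xi=A/2$ are not covered.
\end{remark}

\begin{remark}
Setting (B) occurs for both signs. In Theorem \ref{th2}(i) it suffices that $|q_0|\le A$ and $\cosh(2AN)<2$, since the Neumann series gives $|a_2-1|\le\cosh(2AN)-1$ in $\overline{\C^-}$.

In Theorem \ref{th2}(ii), fix $\theta$ with $\theta'>0$ on $(-N,N)$, fix $g/A$, and let $A\to0$. The limiting potential is $i\theta'/2$, which lies at the Klaus--Shaw threshold \cite{KS}. For this potential, $\omega=(\Psi_1)_{12}/(i(\Psi_1)_{22})$ solves $\omega'=-2ik\omega+\frac12\theta'(1+\omega^2)$ with $\omega(-N)=0$. If $\Im k\le0$, then $(\arctan|\omega|)'\le\theta'/2$, with equality throughout only for $k=0$. So $0$ is the only zero of $a_2$ in $\overline{\C^-}$. It is simple, because $\partial_k\arctan\omega(N)=-i\int\cos\theta\,dx\ne0$ at $k=0$. For small $A$, the function $a_2$ therefore has at most one zero in $\overline{\C^-}$, counted with multiplicity. It lies at $0$, since \eqref{symB} and Proposition \ref{pr:dir}(ii) force $a_2(0)=0$ when $\sigma=1$.
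\end{remark}

\noindent\textit{Proof of Theorems \ref{th3} and \ref{th4}.}

\emph{Step 1: blow-up.} Suppose first that $\Delta(k)>\pi$ for some $k<0$. Choose $0<\xi_1<\xi_2$ such that $-\frac34\le\Im\nu\le-\frac14$ on $[\xi_1,\xi_2]$, $\Im\nu<-\frac12$ at $\xi_1$, and $\Im\nu>-\frac12$ at $\xi_2$.

Suppose instead that $\varrho>1$ and $\Delta\le\pi$ on $(-\infty,0]$. Since $\Delta$ is analytic and nonconstant, there is a small $\xi_2>0$ at which $\Im\nu>-\frac12$. In this case take $\xi_1=1/y_1$, where $y_1$ is the large parameter below.

In both cases $\mu_1$ is bounded away from $0$ on $[\xi_1,\xi_2]$, because $\mu_1\mu_2=\nu$. Use $(\xi,y)$ as coordinates, so that $t=y^2/(8\xi^2)$, and consider the rectangle $[\xi_1,\xi_2]\times[y_1,2y_1]$ as $y_1\to\infty$. By Proposition \ref{pr:red}(i),
\[
\mathcal N=(1+o(1))(1+e^{\mathcal G}),\qquad \mathcal G=\ln Z+o(1),
\]
with $\mathcal G$ continuous on the rectangle.

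By \eqref{modZ}, $\Re\mathcal G<0$ on the side $\xi=\xi_2$. On the side $\xi=\xi_1$ we have $\Re\mathcal G>0$, since $|Z|\to\infty$ there in the first case and $|Z|\to\varrho$ in the second. By \eqref{QZ}, $\Im\mathcal G=-y^2/2+O(\ln y_1)$. So some odd multiple of $\pi$ separates the values of $\Im\mathcal G$ on the other two sides. The Poincar\'e--Miranda theorem gives a point where $e^{\mathcal G}=-1$, that is, $\mathcal N=0$. The solution cannot exist at the corresponding time.

\emph{Step 2: growth.} Suppose that $\Delta(k)<-\pi$ for some $k<0$ and that $q$ exists for all $t\ge0$. Choose $\xi>0$ with $\frac12<\Im\nu<\frac34$. Along this ray $\mathcal N\to1$ and $\mu_2\ne0$, so $|q|\asymp t^{\Im\nu-1/2}\to\infty$. Together with Step 1, this proves that \eqref{crit} is necessary.

\emph{Step 3: the bound on $Z$.} From now on assume \eqref{E} and \eqref{crit}. The solution is global by Proposition \ref{pr:suff}, and $|\Im\nu|\le\frac12$ for $\xi\ge0$. We claim that $\varrho(\xi)\le\varrho$ on the compact set
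\[
\mathcal K=\{\xi\ge0:\ \Delta(-\xi)=\pi\}.
\]
Let $0<\xi\in\mathcal K$. At $k=-\xi$ we have $bb^*=1+|a_1a_2|$, so \eqref{E} forces $|b|=|b^*|$. Then \eqref{mu} gives $|\mu_1|=|h(-\xi)|/\xi$.

By \eqref{h}, the argument of $h/(-ik)$ on $\R$ is odd and equals $(\Delta-\pi)/2$ for $k<0$. The conjugate function formula for $\ln(h/(-ik))$, and an integration by parts in $\chi$, give respectively
\[
\ln\frac{A|\mu_1|}{2\varrho}=\frac1\pi\int_{-\infty}^0\frac{(\Delta(\zeta)-\pi)\,\xi^2}{\zeta(\zeta^2-\xi^2)}\,d\zeta,\qquad
2\Re\eta=\frac1\pi\int_{-\infty}^{-\xi}\frac{(\Delta(\zeta)-\pi)\,\xi}{\zeta(\zeta+\xi)}\,d\zeta .
\]
Adding these, we obtain
\[
\ln\frac{\varrho(\xi)}{\varrho}=\frac1\pi\int_{-\infty}^{-\xi}\frac{(\Delta-\pi)\,\xi}{\zeta^2-\xi^2}\,d\zeta+\frac1\pi\int_{-\xi}^0\frac{(\Delta-\pi)\,\xi^2}{\zeta(\zeta^2-\xi^2)}\,d\zeta\le0,
\]
as claimed.

Thus $\varrho(\xi)$ is bounded by a constant less than $1$ in a neighborhood of $\mathcal K$. Outside this neighborhood, the factor $y^{-1-2\Im\nu}$ in \eqref{modZ} tends to $0$ uniformly. The same factor is at most $1$ for $y\ge1$. It tends to $1$ uniformly for $0<y\le1$, since $1+2\Im\nu=O(\xi)=O(y/\sqrt t)$. Hence $|Z|\le1-c$ for all $x>0$ and all large $t$.

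\emph{Step 4: bounded $y$.} At $\xi=0$ we have $\nu=\nu_0-i/2$, and \eqref{P2} gives $P_{22}=W$ and $P_{21}=\mu_1\overline W$ on $\R$. By \eqref{P}, $W$ solves the real equation
\[
W''+(y^2/4-\nu_0)W=0,
\]
and $W\sim y^{-1/2-i\nu_0}e^{iy^2/4}$ as $y\to+\infty$. So $\Im(\overline WW')\equiv\frac12$, and $W$ has no real zeros. Since $|\varkappa|=\varrho<1$, neither has $u_2=W+\varkappa\overline W$. The second row of \eqref{P} gives $-2i\mu_1u_1=2u_2'-iyu_2$.

For bounded $y$ we have $\xi=O(t^{-1/2})$. So the parameters of $P$ differ from their values at $\xi=0$ by $O(t^{-1/2})$, and
\[
d^2=(8t)^{-1/2-i\nu_0}e^{iy^2/2+2\chi(0,0)}\bigl(1+O(t^{-1/2}\ln t)\bigr).
\]
Proposition \ref{pr:red}(ii) now yields Theorem \ref{th4}(ii).

\emph{Step 5: uniform formulas.} Since $1+2\Im\nu=O(\xi)$ near $0$, we have $|Q|\asymp\min(\xi,1)$. In particular $|Q|/y=O(t^{-1/2})$. Let $y\ge y_0$, with $y_0$ large. Then $Z_0=O(1)$, so $\mathcal N=1+Z+O(y^{-1}+\varepsilon)$, which is bounded away from $0$ by Step 3. Proposition \ref{pr:red}(i) gives
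\begin{equation}\label{unif}
q(x,t)=\frac Q{1+Z}+O\Bigl(\frac{\ln t}{\sqrt t}+\frac{t^{\Im\nu}}{1+y}\Bigr).
\end{equation}
For $0<y\le y_0$, both $q$ and $Q/(1+Z)$ are $O(t^{-1/2})$, so \eqref{unif} holds for all $x>0$.

Next, $t^{-1/2}|d|^{-2}=O(1)$, so $R_1=-2i\xi Z/Q+O(\varepsilon)$. Also $(1+\xi)R_1=O(1)$, because $\mu_1$ decays rapidly in $\xi$. Inserting \eqref{unif} into Proposition \ref{pr:red}(iii) gives the second formula in \eqref{main}, with the error of \eqref{unif}.

For small $\xi$ this error is $O(t^{-1/4})$. For $\xi$ bounded away from $0$ it is $O(t^{-1/2}\ln t+t^{\Im\nu-1/2})$. It is therefore bounded, and this completes the proof of Theorem \ref{th3}. If $|\Delta|<\pi$ on $(-\infty,0)$, the error is $O(t^{-c})$, which is Theorem \ref{th4}(i).

Finally, by \eqref{main}, the deviations of $q(\pm x,t)$ from $Q(\pm\xi)$ are comparable to $|QZ|$ and $\xi^2|Z/Q|$, up to $O(t^{-c})$. For $\xi\ge1$ both quantities are $O(t^{-c})$. For $\xi\le1$ both are comparable to
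\[
\varrho(\xi)\,\xi\,t^{-(\pi-\Delta(-\xi))/(2\pi)},
\]
which tends to $0$ uniformly. If $\Delta'(0)\ne0$, then $\pi-\Delta(-\xi)\asymp\xi$ on $(0,1]$, and the supremum is of exact order $1/\ln t$. This proves Theorem \ref{th4}(iii). \hfill$\square$

\medskip
\noindent\textit{Proof of Theorem \ref{th5}.}
The solution is global by Theorem \ref{th2}. By \eqref{symB}, on the real line
\[
\tau=\frac{k^2}{(k^2-A^2/4)\,|a_2|^2},\qquad \Bigl|\frac{\rho_1}{\rho_2}\Bigr|=\frac1{|k^2-A^2/4|}.
\]
Since $\Sigma$ passes above the pole $-A/2$, we have $\Im\ln\tau=0$ for $k<-A/2$ and $\Im\ln\tau=\pi$ for $-A/2<k<0$. The singularity of $\ln\tau$ is integrable, so the indentation can be shrunk when computing $\delta$.

For $\xi>A/2$ this gives $\Im\nu=0$ and $|Q|=A$, and $Z=O(t^{-1/2})$ by \eqref{modZ}.

For $0<\xi<A/2$ we get $\Im\nu=-\frac12$ and, for real $k>-\xi$,
\[
|\delta^2(\xi,k)|=\frac{k+\xi}{k+A/2},\qquad |e^{2\chi(\xi,k)}|=\frac1{k+A/2}.
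\]
Hence $|Q|=2\xi$ and $|e^{2\eta}|=1-2\xi/A$. By \eqref{mu}, $|\mu_1|=(A^2/4-\xi^2)^{-1/2}$. So \eqref{modZ} gives
\[
|Z|^2=\frac{A-2\xi}{A+2\xi}<1,
\]
and the phase of $Z$ is read off from \eqref{QZ}.

In both ranges $y\asymp\sqrt t$, $\Im\nu\le0$, $Z_0=O(1)$, and $1+Z$ is bounded away from $0$. As in Step 5 above, Proposition \ref{pr:red}(i) and (iii) give \eqref{main} with error $O(t^{-1/2}\ln t)$. \hfill$\square$

\end{document}
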